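\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{th:A}}
\newtheorem*{theoremB}{Theorem \ref{th:B}}
\newtheorem*{theoremC}{Theorem \ref{th:C}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
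\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title{Short lifts of unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge3$, every $A\in\GL(k,\BZ)$ is induced by a hyperbolic fully irreducible automorphism of $F_k$ whose length and stretch factor are at most roughly the square of the largest minor of $A$. A bound linear in the entries of $A$ fails in every rank $k\geq 3$, and in large rank almost every matrix requires nearly quadratic length.
\end{abstract}
\maketitle

\section{Introduction}

The action on homology says little about the dynamical type of a mapping class. Papadopoulos proved that each element of $\Sp(2g,\BZ)$ comes from a pseudo-Anosov map \cite{Pap}. In the outer automorphism group of the free group $F_k$, the part of the pseudo-Anosov maps is played by elements that are both \emph{fully irreducible} (no proper free factor has periodic conjugacy class) and \emph{hyperbolic} (no nontrivial element has periodic conjugacy class). Consider the exact sequence
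\[ 1\to\IA_k\to\Out F_k\xrightarrow{\ \phi\mapsto\phi_*\ }\GL(k,\BZ)\to1, \]
and call $\phi$ a \emph{lift} of $\phi_*$. Clay and Pettet proved that for $k\ge3$ every matrix has a hyperbolic fully irreducible lift \cite{CP}. Their argument takes unspecified high powers, and so does not bound the lift.

In this paper we ask how small a lift can be. Fix a basis $x_1,\dots,x_k$ of $F_k$. For $\Phi\in\Aut F_k$ put $\|\Phi\|=\max_i|\Phi(x_i)|$, and let the \emph{length} $\|\phi\|$ of an outer class be the minimum over its representatives. Let $\|A\|$ be the largest absolute value of an entry of $A$, and $H(A)$ the largest absolute value of a minor. Every lift satisfies $\|\phi\|\ge\|A\|$. The stretch factor $\lambda(\phi)$ of a fully irreducible lift lies between the spectral radius of $A$ and $\|\phi\|$.

Since \cite{CP}, loxodromic elements for actions on hyperbolic spaces have been shown to be generic in several senses \cite{MT,Choi}, and Cumplido and Wiest have shown that every mapping class is a bounded distance from a pseudo-Anosov one \cite{CW}. Such methods, together with the logarithmic bound on word length in $\GL(k,\BZ)$ due to Lubotzky, Mozes and Raghunathan \cite{LMR} (see also \cite{Ril}), give lifts of length at most $C\|A\|^{D}$ for some $D=D(k)$. This is the best earlier bound that we know, and we know of no earlier superlinear lower bound. Our main theorem gives an explicit exponent, which in terms of $H(A)$ does not depend on the rank.

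\begin{theoremA}
Let $k\ge3$ and $\eps>0$. There is a constant $C$ such that every $A\in\GL(k,\BZ)$ has hyperbolic fully irreducible lifts $\phi$ and $\psi$ with
\begin{gather*}
\lambda(\phi)\le\|\phi\|\le C\min\bigl\{H(A)^{2+\eps},\ \|A\|^{2k-3+\eps}\bigr\},\\
\max\{\|\psi\|,\|\psi^{-1}\|\}\le C\,H(A)^{16\log_2k}.
\end{gather*}
\end{theoremA}

The exponent of $H(A)$ in the first bound cannot be less than $1$. The second bound shows that the best exponent of $\|A\|$ controlling a lift and its inverse together is $k^{1+o(1)}$; see Remark \ref{rm:sharp}.

\begin{remark}
In rank two the unique lift of $A$ has length at most $2\|A\|$, by the Euclidean algorithm.
\end{remark}

One would like a linear bound in every rank, at least for the stretch factor. Our second theorem shows that this is false for each $k\ge3$. We say that a property holds for \emph{almost every} matrix if, among the matrices with $\|A\|\le T$, the proportion having it tends to $1$ as $T\to\infty$.

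\begin{theoremB}
For every $k\ge3$ there is a $\delta>0$ such that:
\begin{enumerate}
\item for almost every $A\in\GL(k,\BZ)$, every lift has $\|\phi\|\ge\|A\|^{1+\delta}$; and
\item for infinitely many $A\in\GL(k,\BZ)$, every fully irreducible lift has $\lambda(\phi)\ge\|A\|^{1+\delta}$.
\end{enumerate}
\end{theoremB}

In large rank we can say more. There are about $R^{k(k-1)}$ matrices with $\|A\|\le R$, and only roughly the square root of that number have a lift of length at most $R$.

\begin{theoremC}
There is an absolute constant $c$ such that the following holds for $k\ge3$, with $\eps_k=c\sqrt{\log\log k/\log k}$. Up to factors depending on $k$, the number of matrices having a lift of length at most $R$ lies between $R^{k(k-1)/2}$ and $R^{(1+\eps_k)k^2/2}$. For almost every $A\in\GL(k,\BZ)$, every lift has $\|\phi\|\ge\|A\|^{2-3\eps_k}$.
\end{theoremC}

For the upper bound we show that, after a small perturbation, a unimodular matrix is a product of just two block triangular unimodular matrices whose diagonal blocks have size at most two (Section \ref{sc:short}). Each factor lifts without cancellation. Making the product hyperbolic and fully irreducible costs only a constant factor (Section \ref{sc:fi}).

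For the lower bounds we follow a geodesic in Outer space and record the norms that its graphs induce on homology. A short lift gives a short path of norms, and we show that such paths are too few (Sections \ref{sc:count} and \ref{sc:linear}). Describing a path of norms by its successive minima is an idea from the parametric geometry of numbers \cite{SS,DFSU}. Since the stretch factor is a conjugacy invariant, Theorem \ref{th:B}(2) also needs many conjugacy classes of small matrices. These come from number fields with large class number, of the kind constructed by Ankeny, Brauer and Chowla \cite{ABC}.

\section{Preliminaries}

\subsection{Conventions}
We write $X\lesssim Y$ or $X=O(Y)$ for a bound up to a constant factor, and $X\asymp Y$ for bounds in both directions. Unless we say otherwise, constants depend only on $k$ and on fixed parameters such as $\eps$ and $C$. Length is submultiplicative. For unimodular matrices we have
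\[ \|A\|\le H(A)=H(A^{-1})\lesssim\|A\|^{k-1},\qquad H(AB)\lesssim H(A)H(B). \]
Duke, Rudnick and Sarnak \cite{DRS} proved that
\begin{equation}\label{eq:DRS}
\#\{A\in\GL(k,\BZ):\|A\|\le T\}\asymp T^{k(k-1)}.
\end{equation}

\subsection{Norms and lattices}
For a norm $N$ on $\BR^k$, let $B_N$ be its unit ball and $N^*$ its dual. Let $\mu_1(N)\le\dots\le\mu_k(N)$ be its successive minima on $\BZ^k$, and put $h_j=\log\mu_j$. We use the theorems of Minkowski and Mahler \cite{Cas} in the form
\[ \sum_jh_j(N)=-\log\vol B_N+O(1),\qquad h_j(N^*)=-h_{k+1-j}(N)+O(1). \]
Also, $\BZ^k$ has a \emph{reduced basis}, in whose coordinates $N(v)\asymp\sum_j\mu_j(N)|v_j|$.

A \emph{cell} is a set of norms, any two of which are within a factor $2$ of each other. By John's theorem every norm is within a factor $\sqrt k$ of a Euclidean norm. By compactness, the norms within a factor $C$ of any given norm are therefore covered by a number of cells depending only on $k$ and $C$.

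\begin{lemma}\label{lm:conj}
If $A\in\GL(k,\BZ)$ is diagonalizable over $\BR$, then it is conjugate in $\GL(k,\BZ)$ to a matrix $g^{-1}\Delta g$, where $\Delta$ is diagonal and $\|g^{\pm1}\|\lesssim1$.
\end{lemma}

\begin{proof}
Write $A=g_0^{-1}\Delta g_0$ with $|\det g_0|=1$. By a theorem of Shapira and Weiss \cite[Theorem 1.1]{SW}, the closure of the orbit of any unimodular lattice under the positive diagonal group contains a lattice with no nonzero vector of length less than $1$. So for some diagonal $a$ of determinant one, $ag_0\BZ^k$ has no nonzero vector of length less than $1/2$. It then has a bounded basis $g=ag_0\gamma$ with $\gamma\in\GL(k,\BZ)$, and $\gamma^{-1}A\gamma=g^{-1}\Delta g$.
\end{proof}

\subsection{Graph norms and Outer space}
A finite metric graph $G$ defines a norm $N_G(v)=\sum_e\operatorname{length}(e)|v_e|$ on its cycle space $H_1(G,\BR)$. A \emph{circuit} is the class of an oriented embedded circle. Every integral class $v$ is a sum of circuits whose norms add up to $N_G(v)$. Hence the unit ball is the convex hull of the normalized circuits. If $G$ is a point of unprojectivized Outer space, then it has at most $3k-3$ edges and its marking identifies $H_1(G,\BZ)$ with $\BZ^k$. We then call $N_G$ a \emph{graph norm} on $\BR^k$.

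A \emph{shrinking path} of length $D$ is a continuous nonincreasing family of graph norms $N_t$, $0\le t\le D$, with $\vol B_{N_t}=e^t\vol B_{N_0}$. For $s\le t$ we have $N_t\le N_s\lesssim e^{t-s}N_t$.

\begin{lemma}\label{lm:path}
Suppose a lift of $A$ is represented by an $R$--Lipschitz map $G\to G$, where $R\geq 1$. Then there is a shrinking path of length $k\log R$ from $N_G$ to $R^{-1}N_G\circ A$.
\end{lemma}

\begin{proof}
Call the lift $\phi$ and scale $G$ to have volume one. The Lipschitz metric on Outer space is geodesic \cite{FM}. So there is a continuous path $G_t$, $0\le t\le d$, from $G$ to $G\phi$, with $d\le\log R$ and with $e^{t-s}$--Lipschitz changes of marking $G_s\to G_t$ for $s\le t$. Testing on circuits shows that $e^{-t}N_{G_t}$ is nonincreasing. This family ends at $e^{-d}N_G\circ A$. Continue by scaling down, and reparametrize by volume.
\end{proof}

We will also need spanning trees whose fundamental circuits are short on average.

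\begin{theorem}[\cite{EEST}]\label{th:tree}
A connected metric graph with $m\ge2$ edges has a spanning tree for which the average, over all edges $e$, of the distance in the tree between the ends of $e$ divided by the length of $e$ is $O(\log^3m)$. The constant is absolute.
\end{theorem}

\subsection{The co-surface graph}
The following graph was studied by Dowdall and Taylor, building on work of Kapovich--Lustig, Mann--Reynolds and Mann.

\begin{theorem}[\cite{DT,Mann}]\label{th:CS}
For $k\ge3$, the group $\Out F_k$ acts on a hyperbolic graph $\CS$, and the loxodromic elements are exactly the hyperbolic fully irreducible ones. The boundary $\partial\CS$ embeds equivariantly in the boundary of the free factor complex.
\end{theorem}

Fully irreducible elements are loxodromic and satisfy WPD on the free factor complex \cite{BF}. Hence their fixed points in its boundary have virtually cyclic stabilizers \cite[Proposition 6]{BFu}. The same is then true for the fixed points of a loxodromic element in $\partial\CS$.

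\section{Producing hyperbolic fully irreducible automorphisms}\label{sc:fi}

We first show that the dynamical conditions cost only a constant factor. The argument is of a standard kind; compare \cite{AMS,CW}.

\begin{proposition}\label{prop:finite}
For $k\ge3$ there is a finite set $S\subset\IA_k$ such that for every $g\in\Out F_k$, some $sg$ with $s\in S$ is hyperbolic and fully irreducible.
\end{proposition}

\begin{proof}
By \cite{CP}, $\IA_k$ contains an element that is loxodromic on $\CS$. The stabilizers of its fixed points have infinite index, and no group is a finite union of cosets of subgroups of infinite index. So this element has conjugates $f_1,f_2,f_3\in\IA_k$ with six distinct fixed points.

Take Gromov products at a basepoint $o$, and let $\delta$ be the constant in the four point inequality. There is a $K$ with $(f_i^no\cdot f_j^no)\le K$ for all $i\ne j$ and $n\in\BZ$. By the local-to-global principle \cite[Chapter 5]{GH}, there is a $\rho$ with the following property. If consecutive points of a sequence are at least $\rho$ apart, and the product at each point of its two neighbors is at most $K+\delta$, then the sequence escapes at a linear rate. Fix $n$ with $d(o,f_i^no)\ge2\rho$ for all $i$.

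Suppose $d(o,go)\ge\rho$. At most one index $i$ has $(go\cdot f_i^{-n}o)>K+\delta$, and at most one has $(g^{-1}o\cdot f_i^no)>K+\delta$. For a remaining index, the principle applies to
\[ o,\quad f_i^no,\quad f_i^ngo,\quad f_i^ngf_i^no,\quad\dots, \]
so $f_i^ng$ is loxodromic. If $d(o,go)<\rho$, apply this argument to $f_1^ng$. Thus we may take $S=\{f_i^n,\ f_i^nf_1^n: i=1,2,3\}$.
\end{proof}

\section{Producing short automorphisms}\label{sc:short}

Call $M\in\GL(k,\BZ)$ \emph{nearly triangular} if it is block upper or block lower triangular, with diagonal blocks of size at most two.

\begin{lemma}\label{lm:tri}
Let $M$ be nearly triangular.
\begin{enumerate}
\item $M$ is induced by an automorphism $\Phi$ such that $\Phi(x_j)$ contains exactly $|M_{ij}|$ letters $x_i^{\pm1}$, for all $i$ and $j$.
\item If $\|M^{\pm1}\|\le X$, then $M$ is induced by an automorphism $\Psi$ with $\|\Psi^{\pm1}\|\lesssim X^{1+2\lceil\log_2k\rceil}$.
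\end{enumerate}
\end{lemma}

\begin{proof}
First let $M\in\GL(2,\BZ)$. The product of its entries is nonnegative, so changing the signs of rows and columns makes $M$ nonnegative. By the Euclidean algorithm it is then induced, up to a permutation, by a product of the moves $x_1\mapsto x_1x_2$ and $x_2\mapsto x_2x_1$. This product is positive in $x_1,x_2$, and its inverse is positive in $x_1,x_2^{-1}$. Neither involves cancellation, so both claims hold.

For (1), lift each diagonal block in this way. Then multiply the image of $x_j$ by $\prod_ix_i^{M_{ij}}$, where $i$ runs over the indices outside the block of $j$. By induction along the blocks this endomorphism is onto, so it is an automorphism.

For (2) we halve repeatedly, as in Seysen's lattice reduction \cite{Sey}. Say $M$ is block upper triangular. Divide its diagonal blocks into two nearly equal groups and write
\[ M=\begin{pmatrix}M_1&Z\\0&M_2\end{pmatrix}
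=\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}\begin{pmatrix}I&M_1^{-1}Z\\0&I\end{pmatrix}. \]
Here $\|M_i^{\pm1}\|\le X$. Lift the last factor by multiplying each generator of the second group by a word in the first group. This lift and its inverse have length $\lesssim X^2$. Now treat $M_1$ and $M_2$ recursively, on their complementary free factors. The recursion has depth at most $\lceil\log_2k\rceil$.
\end{proof}

Let $c_j$ denote the leading principal $j\times j$ minor of $A$, with $c_0=1$. Call $A$ \emph{coprime} if all $c_j$ are nonzero and $\gcd(c_{j-1},c_j)=1$ for all $j$.

Let $A_j$ be the matrix whose $(i,l)$ entry is the minor of $A$ on rows $1,\dots,j-1,i$ and columns $1,\dots,j-1,l$. Thus $A_1=A$, and we put $A_{k+1}=0$. Let $u_j$ be the $j$th column of $A_j$ and $v_j$ its $j$th row. These vectors vanish in positions before $j$ and equal $c_j$ in position $j$. Sylvester's identity, in the form used for fraction-free elimination \cite{Bar}, is
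\begin{equation}\label{eq:syl}
c_{j-1}A_{j+1}=c_jA_j-u_jv_j.
\end{equation}
For $1\le j<k$ it gives the following congruences modulo $c_j$:
\begin{equation}\label{eq:cong}
c_{j-1}u_{j+1}\equiv-v_j(j+1)\,u_j,\qquad c_{j-1}c_{j+1}\equiv-u_j(j+1)\,v_j(j+1).
\end{equation}

\begin{proposition}\label{prop:LU}
Let $k\geq 3$. A coprime matrix $A\in\GL(k,\BZ)$ is a product $LU$ of two nearly triangular matrices with $\|L\|,\|U\|\le3H(A)$. Moreover, the columns $w_j$ of $L$ and the rows $r_j$ of $U$ satisfy $\|w_j\|\,\|r_j\|\lesssim\|A\|^{2k-3}$.
\end{proposition}

\begin{proof}
Dividing \eqref{eq:syl} by $c_{j-1}c_j$ and summing gives
\begin{equation}\label{eq:sum}
A=\sum_{j=1}^k\frac{u_jv_j}{c_{j-1}c_j}.
\end{equation}
By \eqref{eq:cong} and coprimality, $u_{j+1}\equiv\alpha_ju_j\pmod{c_j}$ for some $\alpha_j$ that is a unit modulo $c_j$. For odd $j$, choose integers $0\le p_j<|c_{j-1}|$ and $0\le q_j<|c_j|$ with
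\[ p_jc_j\equiv-\alpha_{j-1}\pmod{c_{j-1}},\qquad q_jc_{j-1}\alpha_j\equiv-1\pmod{c_j}. \]
Here $p_1=0$, and $q_k=0$ if $k$ is odd. Omitting terms whose index is out of range, define
\begin{align*}
w_j&=\frac{u_j}{c_{j-1}c_j}+\frac{p_j}{c_{j-1}}u_{j-1}+\frac{q_j}{c_j}u_{j+1},& r_j&=v_j&&(j\text{ odd}),\\
r_j&=\frac{v_j}{c_{j-1}c_j}-\frac{q_{j-1}}{c_{j-1}}v_{j-1}-\frac{p_{j+1}}{c_j}v_{j+1},& w_j&=u_j&&(j\text{ even}).
\end{align*}
The cross terms in $\sum_jw_jr_j$ cancel, so $LU=A$ by \eqref{eq:sum}.

For odd $j$, the integer vector $c_{j-1}c_jw_j$ is divisible by $c_{j-1}$ and by $c_j$, by the choice of $p_j$ and $q_j$. Thus $L$ is integral. Subtracting multiples of even columns from odd columns makes $L$ triangular, with diagonal entries $1/c_{j-1}$ for odd $j$ and $c_j$ for even $j$. Hence $\det L$ is $1$ or $c_k=\pm1$, and so $U=L^{-1}A$ is also in $\GL(k,\BZ)$. The matrix $L$ is block lower triangular for the blocks $\{1\},\{2,3\},\{4,5\},\dots$, and $U$ is block upper triangular for $\{1,2\},\{3,4\},\dots$. The formulas bound all entries by $3H(A)$.

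Finally put $T=\|A\|$. We have $\|u_j\|,\|v_j\|\lesssim T^j$ for $j<k$, and $\|u_k\|=\|v_k\|=1$. So every term of \eqref{eq:sum} with $j\ne k-1$ has norm $\lesssim T^{2k-4}$. Since the sum is $A$, so does the term with $j=k-1$. The other contributions to $\|w_j\|\|r_j\|$ are at most $\|u_i\|\|v_l\|$ with $|i-l|=1$, and these are $\lesssim T^{2k-3}$.
\end{proof}

To make a matrix coprime we use a quantitative form of the stable range property of $\BZ$.

\begin{lemma}\label{lm:sieve}
Let $\eps>0$, $r\le k$, $c\ne0$ and $\gcd(c,b_0,\dots,b_r)=1$. Then $b_0+\sum_{i\geq 1} t_ib_i$ is prime to $c$ for some integers $t_i$ with $|t_i|\lesssim|c|^\eps$.
\end{lemma}

\begin{proof}
Assume $r\ge1$, and let $\omega$ be the number of primes dividing $c$. For squarefree $d\mid c$, the solutions of $d\mid b_0+\sum t_ib_i$ form either the empty set or a coset of a sublattice of $\BZ^r$. Their density $\rho(d)$ is multiplicative, and $\rho(p)\le1/p$ for primes $p$. A triangular basis of the sublattice shows that $\{1,\dots,X\}^r$ contains $\rho(d)X^r+O(X^{r-1})$ solutions, uniformly in $d$. By inclusion--exclusion, this box contains at least $2^{-\omega}X^r-O(2^\omega X^{r-1})$ suitable points. That is positive for some $X\lesssim4^\omega\lesssim|c|^\eps$.
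\end{proof}

\begin{lemma}\label{lm:coprime}
Let $\eta>0$. Every $A\in\GL(k,\BZ)$ can be made coprime by $O(1)$ row interchanges and elementary row and column operations with coefficients $\lesssim H(A)^\eta$.
\end{lemma}

\begin{proof}
Suppose that $c_0,\dots,c_j$ are nonzero and consecutively coprime, where $j<k$. We operate only on rows and columns of index greater than $j$, which leaves these minors unchanged. If $|c_j|=1$, then a row interchange makes $c_{j+1}\ne0$, because the Schur complement of the leading block is invertible.

Otherwise let $p$ be a prime dividing $c_j$. Modulo $p$, the first $j$ columns of $A$ have rank $j$, and their first $j-1$ rows are independent because $p\nmid c_{j-1}$. So $p\nmid u_j(i)$ for some $i>j$. By Lemma \ref{lm:sieve}, adding multiples of size $\lesssim|c_j|^\eps$ of later rows to row $j+1$ makes $u_j(j+1)$ prime to $c_j$. Column operations do the same for $v_j(j+1)$ without changing $u_j$. By \eqref{eq:cong}, $c_{j+1}$ is now prime to $c_j$, and in particular nonzero.

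Each operation replaces the current value $H$ of the largest minor by at most $O(H^{1+\eps})$. As the number of operations is bounded, it suffices to take $\eps$ small in terms of $k$ and $\eta$.
\end{proof}

\begin{corollary}\label{co:short}
For $k\ge3$ and $\eps>0$, every $A\in\GL(k,\BZ)$ is induced by automorphisms $\Phi$ and $\Psi$ with
\[ \|\Phi\|\lesssim\min\{H(A)^{2+\eps},\|A\|^{2k-3+\eps}\},\qquad\|\Psi^{\pm1}\|\lesssim H(A)^{16\log_2k}. \]
\end{corollary}

\begin{proof}
Suppose first that $A=LU$ is coprime. Composing the lifts from Lemma \ref{lm:tri}(1) gives
\[ \|\Phi\|\lesssim\sum_j\|w_j\|\|r_j\|\lesssim\min\{H(A)^2,\|A\|^{2k-3}\}. \]
The entries of $L^{-1}=UA^{-1}$ and $U^{-1}=A^{-1}L$ are $\lesssim H(A)^2$. So Lemma \ref{lm:tri}(2) gives $\Psi$ with exponent $4+8\lceil\log_2k\rceil$, which is less than $16\log_2k$.

In general apply Lemma \ref{lm:coprime}. Each operation has a lift which, together with its inverse, has length $\lesssim H(A)^\eta$. The operations change $\|A\|$ and $H(A)$ by factors $\lesssim H(A)^{O(\eta)}$. Take $\eta$ small.
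\end{proof}

\section{The number of matrices with a short lift}\label{sc:count}

In this section the constants in $O(\cdot)$ are absolute, while those in $\lesssim$ may depend on $k$. For a basis $z=(z_a)$ of $\BR^k$ and positive weights $w=(w_a)$, put $|\sum_a v_az_a|_{z,w}=\sum_a w_a|v_a|$. Let $n_w(t)$ be the number of $v\in\BZ^k$ with $\sum_a w_a|v_a|\le t$, and write $y^+=\max\{y,0\}$. Then
\begin{equation}\label{eq:points}
\log n_w(t)=\sum_a(\log t-\log w_a-\log k)^++O(k).
\end{equation}
The lower bound comes from the box $|v_a|\le t/(kw_a)$. The upper bound follows from
\[ n_w(t)\le e^k\prod_a\sum_{m\in\BZ}e^{-kw_a|m|/t}\le e^k\prod_a\Bigl(1+\frac{2t}{kw_a}\Bigr). \]

\begin{lemma}\label{lm:frame}
There is a number $\sigma$ with $1\le\sigma=O(\log\log k)$ and the following property. For every graph norm $N$ there are a basis $z$ of $\BZ^k$ and weights $\ell_a\le u_a$, all integer powers of $e$, such that $|\cdot|_{z,\ell}\le N\le|\cdot|_{z,u}$ and
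\[ \sum_a\bigl(|\log\ell_a-h_a(N)|+|\log u_a-h_a(N)|\bigr)\le3k\sigma. \]
\end{lemma}

\begin{proof}
Let the $z_a$ be the fundamental circuits of the tree in Theorem \ref{th:tree}. Let $\ell_a$ be the length of the edge of $z_a$ outside the tree, rounded down, and let $u_a$ be $N(z_a)$, rounded up. The two norm inequalities are immediate. Concavity of the logarithm gives $\sum_a\log(u_a/\ell_a)\le k\sigma$. Order the basis so that the $\ell_a$ increase. Comparing successive minima, we get $\log\ell_a\le h_a(N)$ and $\sum_a h_a(N)\le\sum_a\log u_a$. The estimate follows.
\end{proof}

\begin{theorem}\label{th:C}
There is an absolute constant $c$ such that the following holds for $k\ge3$, with $\eps_k=c\sqrt{\log\log k/\log k}$. Up to factors depending on $k$, the number of matrices having a lift of length at most $R$ lies between $R^{k(k-1)/2}$ and $R^{(1+\eps_k)k^2/2}$. For almost every $A\in\GL(k,\BZ)$, every lift has $\|\phi\|\ge\|A\|^{2-3\eps_k}$.
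\end{theorem}

\begin{proof}
The lower bound follows by applying Lemma \ref{lm:tri}(1) to unipotent triangular matrices. For the upper bound we may assume $R=e^r$, with $r$ a positive integer. Put $n=\lceil r/\sqrt{\sigma\log k}\rceil$ and $D=kr/n$.

Suppose $A$ has a lift of length at most $R$. Apply Lemma \ref{lm:path} to the rose, precompose with $A^{-1}$, rescale, and reverse the path. By continuity we can select graph norms
\[ \|\cdot\|_1=M_0\le M_1\le\dots\le M_n=R\|A^{-1}\cdot\|_1 \]
such that $\sum_ah_a$ increases by $D$ at each step. Choose $z^i,\ell^i,u^i$ for $M_i$ by Lemma \ref{lm:frame}. For $i=0$ take the standard basis with all weights $1$, and for $i=n$ take the columns of $A$ with all weights $R$.

The $k$ monotone sequences $i\mapsto\lfloor h_a(M_i)\rfloor$ can be chosen in at most $2^{k(r+n)}$ ways. Given these, the weights can be chosen in $e^{O(nk\sigma)}$ ways. Fix all the weights, and let $Z_i$ be the set of bases that occur as $z^i$ with these weights. We will divide $Z_i$ into $P_i$ classes, with $P_0=1$. Each class will have a representative $y$ such that $|\cdot|_{z,\ell^i}$ is within a factor $3$ of $|\cdot|_{y,\ell^i}$ for all its members $z$. The inductive step is a packing argument in the style of Ruzsa's covering lemma.

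Fix a class in $Z_i$ with representative $y$, and write $\ell'=\ell^i$, $\ell=\ell^{i+1}$ and $u=u^{i+1}$. Let $z\in Z_{i+1}$ follow a member of this class in some chain. Then $|\cdot|_{y,\ell'}\le3M_i\le3|\cdot|_{z,u}$. Put
\[ \CN(z)=\{(v_1,\dots,v_k)\in(\BZ^k)^k:\ |v_b-z_b|_{z,u}\le\ell_b/2\text{ for all }b\}. \]
This set has $\prod_bn_u(\ell_b/2)$ elements, and each of them satisfies $|v_b|_{y,\ell'}\le5u_b$ for all $b$. For $v\in\CN(z)$, the linear map $z_b\mapsto v_b$ is within $1/2$ of the identity in the operator norm of $|\cdot|_{z,\ell}$. So $v$ is a basis of $\BR^k$, and $|\cdot|_{v,\ell}/|\cdot|_{z,\ell}$ takes values in $[2/3,2]$. If $\CN(z)$ meets $\CN(z')$, then $|\cdot|_{z,\ell}$ and $|\cdot|_{z',\ell}$ are therefore within a factor $3$. Using a maximal family of disjoint sets $\CN(z)$ to choose representatives, we obtain
\[ \frac{P_{i+1}}{P_i}\le\prod_b\frac{n_{\ell'}(5u_b)}{n_u(\ell_b/2)}. \]

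Take any one chain with the given weights, and put $h_a=h_a(M_{i+1})$, $h_a'=h_a(M_i)$ and $d_a=h_a-h_a'\geq 0$. By \eqref{eq:points} and Lemma \ref{lm:frame},
\[ \log\frac{P_{i+1}}{P_i}\le\sum_{a,b}\Bigl[(h_b-h'_a-\log k)^+-(h_b-h_a-\log k)^+\Bigr]+O(k^2\sigma). \]
Each summand is at most $d_a$. If $b<a$, then $h_b-h_a'\le d_b$, so the summand vanishes unless $d_b>\log k$. At most $D/\log k$ indices $b$ satisfy this. Therefore
\[ \log\frac{P_{i+1}}{P_i}\le\sum_a(k-a+1)d_a+\frac{D^2}{\log k}+O(k^2\sigma). \]
For each $a$, the numbers $d_a$ add up to $r$ along the chain. Hence
\[ \log P_n\le\frac{k(k+1)}2r+O\Bigl(k^2r\sqrt{\sigma/\log k}\Bigr)+O(k^2\sigma). \]
If $A$ and $A'$ lie in the same class of $Z_n$, then $A^{-1}A'$ is bounded. So these classes have size $\lesssim1$. The number of choices of weights is absorbed by the error term, and the upper bound follows.

Finally, enlarge $c$ so that $\eps_k\ge2/k$. Then $(2-3\eps_k)(1+\eps_k)k^2/2<k(k-1)$, and the last assertion follows from \eqref{eq:DRS}.
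\end{proof}

\section{Matrices with no lift of linear size}\label{sc:linear}

We now fix $k\ge3$. The \emph{loss} of a shrinking path on $[s,t]$, along a line $P\subset\BR^k$, is the logarithm of the ratio between the volumes of the images of $B_{N_t}$ and $B_{N_s}$ in $\BR^k/P$. It is nonnegative and additive over intervals. If $A$ expands $k-1$ directions by about $\|A\|$, then a lift of nearly linear size gives a path of small loss. We first show that along such a path, most of the time, only two successive minima move.

\begin{lemma}\label{lm:rigid}
For every integer $K\ge2$ there are an integer $L$ and an $\eta\in(0,1)$ with the following property. If a shrinking path of length $L$ has loss at most $\eta$ along some line, then there are an integer $s\in[K,L/K]$ and an index $a\in\{2,\dots,k\}$ such that
\[ h_j(N_s)-h_j(N_{Ks})\le1\qquad\text{for all }j\notin\{a-1,a\}. \]
\end{lemma}

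\begin{proof}
Otherwise there are counterexamples $N^n_t$ of length $n$, with loss at most $1/n$ along lines $P^n$. Below, $t$ is a nonnegative integer, and we pass freely to diagonal subsequences in $n$. Thus we may assume that the limits
\[ d_j(t)=\lim_n\bigl(h_j(N^n_0)-h_j(N^n_t)\bigr) \]
exist. They are finite and nondecreasing in $t$. Call $j$ \emph{active} if $d_j$ is unbounded. It suffices to show that all active indices lie in some set $\{a-1,a\}$, since then a large $s$ satisfies the conclusion for all large $n$.

\emph{Step 1: limit graphs.} Let $b$ be active. Rescale each path so that $\mu_b(N_0^n)=1$. For each $t$ we may assume that the graph $G_t^n$ of $N_t^n$ has constant combinatorial type, and that its edge lengths converge in $[0,\infty]$. Delete the edges with limit $\infty$ and collapse those with limit $0$. This gives a metric graph $\Gamma_t$, possibly disconnected.

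Let $W_-^n\subset W_+^n\subset\BZ^k$ be the homology of the subgraphs formed by the edges with limit $0$ and with finite limit, respectively. Then $H_1(\Gamma_t,\BZ)=W_+^n/W_-^n$. The group $W_+^n$ is generated by classes of bounded norm, while integral classes outside it have norm tending to infinity. The group $W_-^n$ is generated by classes of norm tending to zero, while integral classes outside it have norm bounded below. For fixed $t$, the norms $N_t^n$ and $N_0^n$ are uniformly comparable. Hence for large $n$ the groups $W_\pm^n$ defined by $t$ agree with those defined by $0$.

The resulting isomorphisms $H_1(\Gamma_t,\BZ)\to H_1(\Gamma_0,\BZ)$ are bounded, so we may assume they do not depend on $n$. The graphs $\Gamma_t$ then define norms $\nu_0\ge\nu_1\ge\cdots$ on $V=H_1(\Gamma_0,\BR)$. The successive minima of $\nu_t$ are the limits of $\mu_j(N_t^n)$ for $\rk W_-^n<j\le\rk W_+^n$. This range contains $b$.

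\emph{Step 2: the limit has no loss.} Extend the quotient map $W_+^n\to V$ to a linear map $\pi$ on the cycle space of $G_0^n$, independent of $n$. Testing on circuits gives
\[ \nu_0\circ\pi\le(1+o(1))N_0^n. \]
Choose $p^n\in P^n$ with $N_0^n(p^n)=1$. We may assume $\pi p^n\to q$, where $\nu_0(q)\le1$.

Since the loss tends to zero, the ratio of the norms induced on $\BR^k/P^n$ by $N_0^n$ and $N_t^n$ tends uniformly to $1$. Given $v\in V$, choose lifts $z^n\in W_+^n\otimes\BR$ with $N_t^n(z^n)\to\nu_t(v)$. We can then write
\begin{equation}\label{eq:split}
z^n=y^n+c_np^n,\qquad N_0^n(y^n)\le\nu_t(v)+o(1),
\end{equation}
with $c_n$ bounded. Apply $\pi$ and pass to the limit. It follows that all the $\nu_t$ induce the same norm $\bar\nu$ on $V/\BR q$.

\emph{Step 3: only one scale is active.} Take $b$ to be the least active index, and suppose some $b'>\rk W_+^n$ is also active. Apply Steps 1 and 2 to $b'$, obtaining $\pi'$, $\nu_t'$ and $q'$. The scale for $b'$ is infinitely larger than that for $b$, so $\pi'$ vanishes on $W_+^n$. In \eqref{eq:split} we have $|c_n|\ge\nu_0(v)-\nu_t(v)-o(1)$. Applying $\pi'$ to \eqref{eq:split} therefore gives
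\[ \nu_0'(q')\le\limsup_n\frac{N_0^n(y^n)}{|c_n|}\le\frac{\nu_t(v)}{\nu_0(v)-\nu_t(v)} \]
whenever the denominator is positive. As $b$ is active, we can make $\nu_t(v)/\nu_0(v)$ arbitrarily small. So $q'=0$. By Step 2, $\nu_t'$ is then constant, and $b'$ is not active after all.

Thus the active indices correspond to those minima of $\nu_t$ that tend to zero as $t\to\infty$. In particular they are consecutive.

\emph{Step 4: at most two minima tend to zero.} Suppose three do, so that $d=\dim V\ge3$. If $\BR q$ is zero or a rational line, then the lattice of $V$ has discrete image in $V/\BR q$. All sufficiently short lattice vectors then lie in $\BR q$, which is a contradiction. So $\BR q$ is an irrational line.

Choose circuits $z_1,\dots,z_{d-1}$ of $\Gamma_0$ such that the vectors $z_i/\nu_0(z_i)$ project to linearly independent extreme points of the unit ball of $\bar\nu$. Any two of the planes $\BR z_i+\BR q$ meet in $\BR q$, so at most one of them is rational. Renumber so that for $i\ge2$ the plane is irrational. Its lattice points are then the integer multiples of $z_i$.

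Fix $i\ge2$ and $t$. We have $\bar\nu(z_i)=\nu_t(z_i)=\nu_0(z_i)$. Write $z_i$ as a sum of circuits of $\Gamma_t$ whose norms add up to $\nu_t(z_i)$. By extremality, each of these circuits is a positive multiple of $z_i$ modulo $\BR q$. It is therefore a positive integer multiple of $z_i$. Hence $z_i$ is itself a circuit of $\Gamma_t$.

By assumption, $\Gamma_t$ also has three independent circuits whose norms tend to zero. Together with $z_2,\dots,z_{d-1}$ they make $d+1$ circuits. In the basis given by a spanning forest, all their coordinates are $0$ or $\pm1$. So they satisfy a nontrivial linear relation with bounded integer coefficients, and this relation must involve some $z_i$. We obtain nonzero integer combinations of $z_2,\dots,z_{d-1}$ whose $\nu_t$--norms tend to zero. This is impossible, because $\nu_t\ge\bar\nu$ and the $z_i$ are independent modulo $\BR q$.
\end{proof}

Call a pair of norms $(N,N')$ a \emph{$C$--contraction of length $\ell$} if, in some linear coordinates, $N$ and $N'$ are within a factor $C$ of
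\[ \Bigl(\sum v_i^2\Bigr)^{1/2}\quad\text{and}\quad\Bigl(\sum e^{-2s_i}v_i^2\Bigr)^{1/2}, \]
respectively, where $s_i\ge0$ and $\sum s_i=\ell$. It has \emph{rank one} if at most one $s_i$ is nonzero. Both properties pass to the dual pair $(N'^*,N^*)$.

On a shrinking path, $(N_s,N_t)$ is an $O(1)$--contraction of length $t-s$, by John's theorem and simultaneous diagonalization. Its loss along any line is at least $\sum s_i-\max s_i-O(1)$. So if the loss is at most $1$, the pair is an $O(1)$--contraction of rank one.

\begin{lemma}\label{lm:cells}
Fix a norm $N$, and consider the norms $N'$ such that $(N,N')$ is a $C$--contraction of length $\ell$.
\begin{enumerate}
\item They are covered by $O(e^{k^2\ell})$ cells.
\item Those for which the contraction has rank one, and $h_j(N')\ge h_j(N)-C$ for all $j>a$, are covered by $O(e^{(a-1)\ell})$ cells.
\end{enumerate}
The constants depend only on $k$ and $C$.
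\end{lemma}

\begin{proof}
We may assume that $N=|\cdot|$ is Euclidean. In (1) we have $N'(v)\asymp|Sv|$, where in orthonormal coordinates $\|S\|\lesssim1$ and $\|S^{-1}\|\lesssim e^\ell$. Knowing the entries of $S$ to within a small multiple of $e^{-\ell}$ determines $N'$ up to a bounded factor.

In (2) there is a unit vector $p$ with
\[ N'(v)\asymp\inf_{c\in\BR}\bigl(|v-cp|+e^{-\ell}|c|\bigr). \]
Knowing $p$ to within $O(e^{-\ell})$ determines $N'$ up to a bounded factor. So it suffices to show that $p$ is within $O(e^{-\ell})$ of one of $O(1)$ subspaces of dimension $a$. Put $r=k-a$, which we may assume is positive.

By duality there are independent integral functionals $\xi_1,\dots,\xi_r$ with $N'^*(\xi_i)\lesssim\mu_i(N^*)$. They satisfy $|\xi_i|\lesssim\mu_i(N^*)$ and $|\xi_i(p)|\lesssim e^{-\ell}\mu_i(N^*)$. Put $\Omega=\xi_1\wedge\dots\wedge\xi_r$ and $m=\prod_{i\le r}\mu_i(N^*)$, so that $|\Omega|\lesssim m$. A reduced basis shows that every nonzero integral $r$--form has norm $\gtrsim m$. Hence there are only $O(1)$ possibilities for $\Omega$. The distance from $p$ to the kernel of $\Omega$ is $|\iota_p\Omega|/|\Omega|\lesssim e^{-\ell}$.
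\end{proof}

For a norm $N$, let $\Sigma(N)$ be the finite set of $\gamma\in\GL(k,\BZ)$ such that $N\circ\gamma$ is within a factor $2$ of $N$. Let $\CA_\delta(N,C,R)$ be the set of $A\in\GL(k,\BZ)$ admitting a shrinking path from some $N_0$ to $R^{-1}N_0\circ A$, where $N_0$ is within a factor $C$ of $N$ and the loss along some line is at most $\delta\log R$.

\begin{proposition}\label{prop:few}
For every $\eps>0$ there is a $\delta>0$ such that
\[ \#\CA_\delta(N,C,R)\le R^{k^2/2+\eps}\,\#\Sigma(N) \]
for all norms $N$, once $R$ is large in terms of $k$, $\eps$ and $C$.
\end{proposition}

\begin{proof}
Let $K$ be a large integer. Take $L$ and $\eta$ from Lemma \ref{lm:rigid}, and put $\delta=\eta/(KL)$ and $D=k\log R$. The constants in $O(\cdot)$ below do not depend on $K$.

Given a path as in the definition of $\CA_\delta$, we cut $[0,D]$ into intervals, starting at $t=0$.
\begin{itemize}
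\item If $D-t<L$, call $[t,D]$ \emph{bad} and stop.
\item If the loss on $[t,t+L]$ exceeds $\eta$, call this interval bad and continue from $t+L$.
\item Otherwise take $s$ and $a$ from Lemma \ref{lm:rigid}. Call $[t,t+s]$ bad, call $[t+s,t+Ks]$ \emph{good with label $a$}, and continue from $t+Ks$.
\end{itemize}
For large $R$, each of the three kinds of bad interval has total length at most $D/K$. All intervals but the last have integer endpoints and length at least $K$. So there are at most $D/K+1$ intervals, and at most $\exp(O(D\log K/K))$ labelled subdivisions. Fix one subdivision, and let its good intervals have lengths $\ell_i$ and labels $a_i$.

We count in two directions. First, $N_0$ lies in one of boundedly many cells. Applying Lemma \ref{lm:cells} to each interval in turn, we find that $N_D$, and hence $N\circ A$, lies in one of at most
\[ \exp\Bigl(\sum_i(a_i-1)\ell_i+O(D/K)\Bigr) \]
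cells.

Second, precompose the path with $A^{-1}$. This preserves successive minima, and the path now ends at $R^{-1}N_0$. Apply Lemma \ref{lm:cells} to the dual norms, working backward from that end. On a good interval with label $a$, the dual minima with index greater than $k+2-a$ change by a bounded factor. So $N\circ A^{-1}$ lies in one of at most
\[ \exp\Bigl(\sum_i(k+1-a_i)\ell_i+O(D/K)\Bigr) \]
cells.

The two sums add up to at most $kD=k^2\log R$. Thus one of the two counts is at most $R^{k^2/2}\exp(O(D/K))$. If $N\circ A$ and $N\circ A'$ lie in the same cell, then $A'A^{-1}\in\Sigma(N)$, and likewise for the inverses. So each cell accounts for at most $\#\Sigma(N)$ matrices. Summing over subdivisions, with $K$ large in terms of $\eps$, completes the proof.
\end{proof}

We next construct more conjugacy classes than this proposition can accommodate.

\begin{lemma}\label{lm:classes}
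For every large integer $T$, there are at least $T^{k^2/2+1/3}$ conjugacy classes in $\GL(k,\BZ)$ containing a matrix $A$ with the following properties: $\|A\|\asymp T$, the characteristic polynomial of $A$ is irreducible, and $k-1$ of its eigenvalues are real and at least $T$.
\end{lemma}

\begin{proof}
We follow the method of \cite{ABC}. Put $a_0=0$, and choose integers $a_i\in[2iT,(2i+1)T)$ for $1\le i<k$. This gives $T^{k-1}$ polynomials
\[ f(x)=\prod_{i=0}^{k-1}(x-a_i)-1. \]
Each is irreducible, by Schur's argument. Indeed, if $f=f_1f_2$ with $f_1,f_2\in\BZ[x]$ monic and nonconstant, then $f_1+f_2$ is nonzero, has degree less than $k$, and vanishes at every $a_i$.

Sign changes show that $f$ has a real root $\theta_i$ within $1$ of each $a_i$. Then $|\theta_i-a_i|\asymp T^{1-k}$, and $\operatorname{disc}f\asymp T^{k(k-1)}$. Let $\CO=\BZ[\theta]$, where $f(\theta)=0$. The elements $\theta-a_i$ are units. The matrix $(\log|\theta_j-a_i|)_{1\le i,j<k}$ equals $(J-kI)\log T+O(1)$, where $J$ has all entries $1$. Since $J-kI$ is invertible, $\Reg(\CO)\lesssim(\log T)^{k-1}$.

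Let $\CO'$ be the maximal order, let $m=[\CO':\CO]$, and let $\mathfrak f$ be the conductor. The class number formula for orders \cite[Theorem I.12.12]{Neu} gives
\[ \#\Pic(\CO)\Reg(\CO)=\#\Pic(\CO')\Reg(\CO')\,\frac{\#(\CO'/\mathfrak f)^\times}{\#(\CO/\mathfrak f)^\times}. \]
If $m$ has $\omega$ prime factors, then the fraction is at least $2^{-k\omega}m\gtrsim m^{1-2\eps}$. The Brauer--Siegel theorem in fixed degree \cite[Chapter XVI]{Lang} gives $\#\Pic(\CO')\Reg(\CO')\gtrsim(\operatorname{disc}\CO')^{1/2-\eps}$. Since $\operatorname{disc}f=m^2\operatorname{disc}\CO'$ and $\eps$ is arbitrary,
\[ \#\Pic(\CO)\ge T^{k(k-1)/2-o(1)}, \]
uniformly in $f$.

Multiplication by the unit $\theta$ on an ideal is given by a matrix in $\GL(k,\BZ)$ with characteristic polynomial $f$. Nonisomorphic ideals give nonconjugate matrices. By Lemma \ref{lm:conj}, each class has a representative with $\|A\|\asymp T$. Finally, $k(k-1)/2+k-1\ge k^2/2+1/2$ for $k\ge3$.
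\end{proof}

\begin{theorem}\label{th:B}
For every $k\ge3$ there is a $\delta>0$ such that:
\begin{enumerate}
\item for almost every $A\in\GL(k,\BZ)$, every lift has $\|\phi\|\ge\|A\|^{1+\delta}$; and
\item for infinitely many $A\in\GL(k,\BZ)$, every fully irreducible lift has $\lambda(\phi)\ge\|A\|^{1+\delta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta_0$ be given by Proposition \ref{prop:few} with $\eps=1/8$. Choose $\delta>0$ such that $3k\delta\le\delta_0$ and
\[ (1+2\delta)(k^2/2+1/8)\le k^2/2+1/4. \]
Let $T$ be large, and put $R=T^{1+2\delta}$.

(1) Suppose $\|A\|\le T$, and let $\sigma_1\ge\dots\ge\sigma_k$ be the singular values of $A$. In the coordinates $\log\sigma_i$, Haar measure has density
\[ \lesssim\prod_{i<j}\sigma_i/\sigma_j=\prod_{j<k}(\sigma_1\cdots\sigma_j)^2. \]
Thicken the integer matrices to disjoint translates of a small neighborhood of the identity. This shows that at most $O(T^{k(k-1)-2\delta}\log^kT)$ of them have $\sigma_1\cdots\sigma_{k-1}<T^{k-1-\delta}$.

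Suppose $A$ is not one of these, and has a lift of length at most $R$. Lemma \ref{lm:path} gives a shrinking path from $\|\cdot\|_1$ to $R^{-1}\|A\cdot\|_1$. Its loss along the line most contracted by $A$ is
\[ (k-1)\log R-\log(\sigma_1\cdots\sigma_{k-1})+O(1)\le\delta_0\log R. \]
By Proposition \ref{prop:few}, there are $O(T^{k^2/2+1/4})$ such matrices. Both counts are negligible by \eqref{eq:DRS}.

(2) Let $A$ lie in one of the classes of Lemma \ref{lm:classes}, and suppose it has a fully irreducible lift with $\lambda(\phi)\le R$. A train track representative with its Perron--Frobenius metric is $\lambda(\phi)$--Lipschitz \cite{BH}. So Lemma \ref{lm:path} gives a shrinking path from some $N_0$ to $R^{-1}N_0\circ A$. Its loss along the eigenline of the small eigenvalue is at most $(k-1)\log(R/T)\le\delta_0\log R$.

We have $\mu_{j+1}(N_0)\le R\mu_j(N_0)$ for all $j<k$. Otherwise, since $N_0\circ A\le RN_0$, the lattice vectors of norm at most $\mu_j(N_0)$ would span a proper rational $A$--invariant subspace. Now rescale, and conjugate $A$ so that the standard basis is reduced. Then $N_0$ is within a factor $C=C(k)$ of one of $O(\log^kR)$ norms $N(v)=\sum_je^{n_j}|v_j|$, where the $n_j$ are integers in $[0,k\log R]$.

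Fix such an $N$. If $A\in\CA_{\delta_0}(N,C,R)$ and $\gamma\in\Sigma(N)$, then precomposing the path with $\gamma$ shows that $\gamma^{-1}A\gamma\in\CA_{\delta_0}(N,2C,R)$. Suppose $\gamma$ and $\gamma'$ give the same conjugate. Then $\gamma'\gamma^{-1}$ commutes with $A$, so it lies in the field $\BQ[A]$. Its eigenvalues have modulus at most $4$. There are $O(1)$ such elements, since there are $O(1)$ possible characteristic polynomials and each has at most $k$ roots in that field.

Thus each class under consideration that meets $\CA_{\delta_0}(N,C,R)$ contributes $\gtrsim\#\Sigma(N)$ elements to $\CA_{\delta_0}(N,2C,R)$. By Proposition \ref{prop:few}, only $O(T^{k^2/2+1/4}\log^kT)$ classes arise in this way. This is fewer than Lemma \ref{lm:classes} provides. Any remaining class contains a matrix with $\|A\|\asymp T$, all of whose fully irreducible lifts have $\lambda(\phi)>R\ge\|A\|^{1+\delta}$.
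\end{proof}

\section{A short hyperbolic fully irreducible lift of every matrix}

It remains to combine Sections \ref{sc:fi} and \ref{sc:short}.

\begin{theorem}\label{th:A}
Let $k\ge3$ and $\eps>0$. There is a constant $C$ such that every $A\in\GL(k,\BZ)$ has hyperbolic fully irreducible lifts $\phi$ and $\psi$ with
\begin{gather*}
\lambda(\phi)\le\|\phi\|\le C\min\bigl\{H(A)^{2+\eps},\ \|A\|^{2k-3+\eps}\bigr\},\\
\max\{\|\psi\|,\|\psi^{-1}\|\}\le C\,H(A)^{16\log_2k}.
\end{gather*}
\end{theorem}

\begin{proof}
Multiply each lift from Corollary \ref{co:short} by a suitable element of the set $S$ in Proposition \ref{prop:finite}. Since $S\subset\IA_k$, the results are still lifts of $A$. Since $S$ is finite, their lengths and those of their inverses change by a bounded factor.
\end{proof}

For matrices diagonalizable over $\BR$, this bounds the entropy of a lift by the entropy of the corresponding toral automorphism.

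\begin{corollary}
Let $k\ge3$ and $\eps>0$. If $A\in\GL(k,\BZ)$ is diagonalizable over $\BR$ with eigenvalues $\theta_i$, then it has a hyperbolic fully irreducible lift with
\[ \log\lambda(\phi)\le(2+\eps)\sum_{|\theta_i|>1}\log|\theta_i|+O(1). \]
\end{corollary}

\begin{proof}
By Lemma \ref{lm:conj}, some conjugate $A'$ of $A$ has $H(A')\lesssim\prod_i\max\{1,|\theta_i|\}$. Lift $A'$ by Theorem \ref{th:A} and conjugate back.
\end{proof}

\begin{remark}\label{rm:sharp}
For the matrices of Lemma \ref{lm:classes}, the spectral radius of $A^{-1}$ is comparable to both $\|A\|^{k-1}$ and $H(A^{-1})$. So the exponent $2+\eps$ in Theorem \ref{th:A} cannot be replaced by a number less than $1$. Likewise, the optimal exponent of $\|A\|$ in a simultaneous bound for a lift and its inverse lies between $k-1$ and $16(k-1)\log_2k$. Both statements hold for stretch factors as well as for lengths.

We have not determined the optimal exponent of $\|A\|$ for the length of the lift alone. It is greater than $1$ for each $k\ge3$, at least $2-o(1)$ as $k\to\infty$, and at most $2k-3$.
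\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~Margulis and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem{ABC} N.~Ankeny, R.~Brauer and S.~Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. 78 (1956).

\bibitem{Bar} E.~Bareiss, \emph{Sylvester's identity and multistep integer-preserving Gaussian elimination}, Math. Comp. 22 (1968).

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014).

\bibitem{BFu} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem{Cas} J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

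\bibitem{Choi} I.~Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem{CP} M.~Clay and A.~Pettet, \emph{Current twisting and nonsingular matrices}, Comment. Math. Helv. 87 (2012); arXiv:0907.1075.

\bibitem{CW} M.~Cumplido and B.~Wiest, \emph{A positive proportion of elements of mapping class groups is pseudo-Anosov}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024).

\bibitem{DT} S.~Dowdall and S.~Taylor, \emph{The co-surface graph and the geometry of hyperbolic free group extensions}, J. Topol. 10 (2017); arXiv:1601.00101.

\bibitem{DRS} W.~Duke, Z.~Rudnick and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).

\bibitem{EEST} M.~Elkin, Y.~Emek, D.~Spielman and S.-H.~Teng, \emph{Lower-stretch spanning trees}, SIAM J. Comput. 38 (2008); arXiv:cs/0411064.

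\bibitem{FM} S.~Francaviglia and A.~Martino, \emph{Metric properties of Outer space}, Publ. Mat. 55 (2011).

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem{Lang} S.~Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.

\bibitem{LMR} A.~Lubotzky, S.~Mozes and M.~S.~Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES 91 (2000).

\bibitem{MT} J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem{Mann} B.~Mann, \emph{Some hyperbolic $\Out(F_N)$-graphs and nonunique ergodicity of very small $F_N$-trees}, Ph.D. thesis, University of Utah, 2014.

\bibitem{Neu} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Pap} A.~Papadopoulos, \emph{Diff\'eomorphismes pseudo-Anosov et automorphismes symplectiques de l'homologie}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

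\bibitem{Ril} T.~Riley, \emph{Navigating in the Cayley graphs of $\mathrm{SL}_N(\BZ)$ and $\mathrm{SL}_N(\mathbb F_p)$}, Geom. Dedicata 113 (2005).

\bibitem{SS} W.~Schmidt and L.~Summerer, \emph{Parametric geometry of numbers and applications}, Acta Arith. 140 (2009).

\bibitem{Sey} M.~Seysen, \emph{Simultaneous reduction of a lattice basis and its reciprocal basis}, Combinatorica 13 (1993).

\bibitem{SW} U.~Shapira and B.~Weiss, \emph{Stable lattices and the diagonal group}, J. Eur. Math. Soc. 18 (2016); arXiv:1309.4025.

\end{thebibliography}

\end{document}
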